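# Rule commutation in MALL with cut: canonicity, counterexamples and EXPSPACE-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek and Hughes proved that proof nets identify cut-free proofs of unit-free multiplicative-additive linear logic (MALL) exactly up to rule commutation. They conjectured that sets of cut linkings do the same for proofs with cut. We extend their theorem to a large class of proofs with cut, and we disprove the conjecture in general. We then show that equivalence modulo rule commutation is EXPSPACE-complete, already for proofs with three cuts and equal sets of cut linkings. Unless EXPTIME = EXPSPACE, no notion of proof net computable in exponential time can repair the conjecture.

## 1. Known and new results

Write $\Pi\sim\Pi'$ if two proofs are related by a series of rule commutations. Van Glabbeek and Hughes [1] proved the following for the proof nets of [2], with and without the mix rule.

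* **[1, Theorem 1].** Two cut-free proofs have the same proof net if and only if they are related by $\sim$.
* **[1, Theorem 2].** With cut, a proof may translate to several nets. Then $\sim$ is the equivalence relation generated by having a common net.

The second theorem gives no canonical net for a proof with cut. Conjecture 1 of [1] proposes one: the set $S(\Pi)$ of *cut linkings*, recalled in Section 2. It asserts that $\Pi\sim\Pi'$ if and only if $S(\Pi)=S(\Pi')$.

Conflict nets [3] are canonical for the smaller set of local commutations. Bagnol [4] decides $\sim$ for cut-free proofs in logarithmic space. Equality after cut elimination, a coarser relation than $\sim$, is coNP-complete [5]. For multiplicative linear logic with units, proof equivalence is PSPACE-complete [6], while the intuitionistic fragment has efficient canonical nets [7]. I know of no earlier resolution of the conjecture, or determination of the complexity of $\sim$ with cut.

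A *resolution* of a proof is obtained by deleting one branch above each $\&$-rule. Cuts on $A$ and on $A^\perp$ count as cuts on the same formula. Call $A$ *benign* if it contains no $\&$ or $\oplus$ and neither $\vdash A$ nor $\vdash A^\perp$ is provable. For example, literals are benign.

**Theorem A.** Two proofs of a sequent satisfy $\Pi\sim\Pi'\iff S(\Pi)=S(\Pi')$ in each of these cases.

* (a) They are mix-free, and no resolution contains two cuts on the same non-benign formula.
* (b) They may use mix, and no resolution contains two cuts on the same formula.

This strictly extends [1, Theorem 1]. Part (b) follows quickly from [1], whereas part (a) needs a new factorisation argument.

**Theorem B.** Conjecture 1 of [1] is false, with and without mix. It fails for proofs of $\vdash Q,Q^\perp$ with two cuts. It also fails for proofs with two cuts on a purely multiplicative formula, so unprovability cannot be dropped from the definition of benign.

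**Theorem C.** Deciding $\Pi\sim\Pi'$ is EXPSPACE-complete under polynomial-time reductions, with and without mix. Hardness holds even when $S(\Pi)=S(\Pi')$ and each proof has exactly three cuts, all on $(Q^\perp\otimes Q)\,\&\,(Q^\perp\otimes Q)$.

**Corollary D.** The relation $\sim$ is not decidable in polynomial space. Unless EXPTIME = EXPSPACE, there is no exponential-time map $F$ from proofs to finite labelled graphs such that $\Pi\sim\Pi'\iff F(\Pi)\cong F(\Pi')$.

The corollary follows from Theorem C, the space hierarchy theorem, and Babai's quasipolynomial isomorphism test [8]. The use of complexity as an obstruction to proof nets is due to Heijltjes and Houston [6].

## 2. Preliminaries

We use the calculus of [1]: one-sided sequents, atomic axioms, and rules for $\otimes$, ⅋, $\&$, $\oplus$, cut and optionally mix. Formula occurrences are tracked through rules.

The commutations are those of [1, Tables 2–4 and 6], with their symmetric variants. They exchange adjacent independent rules. When a $\otimes$, cut or mix moves above a $\&$-rule, the proof of its other premise is duplicated. The reverse step requires identical copies.

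Let $R$ be a resolution of a proof of $\Gamma$. Adjoin to the forest $\Gamma$ one tree $A*A^\perp$ for each cut in $R$. The axioms of $R$ link leaves of this forest. The result, up to isomorphisms fixing $\Gamma$, is the *cut linking* of $R$.

We view it as a labelled graph, called a *slice*. Its vertices are the linked leaves and their ancestors. Its edges are the tree edges and the links. Thus $S(\Pi)$ is the set of slices of $\Pi$.

**Lemma 1.** A commutation induces a bijection between resolutions that preserves their slices and their numbers of rules of each kind.

*Proof.* In each commutation, make the same choices on both sides, at the displayed $\&$-formulas and inside the surviving subproofs. The two resolutions differ only in the order of two rules. ∎

So $\Pi\sim\Pi'$ implies $S(\Pi)=S(\Pi')$. Also, a mix-free proof is equivalent only to mix-free proofs. Our mix-free counterexamples and lower bound therefore apply to both calculi.

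**Lemma 2 (inversion).** Let $F$ occur in the conclusion of $\Pi$. Suppose its main connective is ⅋ or $\&$, or is a $\oplus$ at which all resolutions choose the same side. Then $\Pi$ is equivalent to a proof whose last rule generates $F$.

*Proof.* If the last rule does not generate $F$, apply induction to each premise containing $F$, and then make one commutation. ∎

## 3. Proof of Theorem A

### Part (b)

Lift each proof to the calculus MALL* of [1], which retains cuts in sequents. Keep one cut in each sequent for every cut formula used above it. At a $\otimes$, mix or cut rule, the hypothesis ensures that no formula is repeated. At a $\&$-rule, superimpose the cuts common to the two premises.

The resulting net has one cut per cut formula, so it is determined by $S(\Pi)$. Proofs with the same slices thus have a common net, and [1, Theorem 2] applies.

### Part (a)

All proofs in the rest of this section satisfy (a). This condition passes to subproofs and is preserved by commutation.

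Give each vertex of $\Gamma$ itself as a *name*. Name each vertex of a non-benign cut by the cut formula and its position in the cut. Other vertices are unnamed. Names within a slice are distinct. Let $\nu(g)$ be the set of names in a subgraph $g$. We use three facts.

* **(F1)** Slices are connected, by induction on mix-free proofs.
* **(F2)** An embedding of a connected labelled graph in a slice is determined by the image of one vertex. This is because the edges at a vertex are distinguishable: parent, either argument, or link.
* **(F3)** If $s,t$ come from distinct resolutions of one proof, then $\nu(s)\not\subseteq\nu(t)$. Indeed, the resolutions share a $\&$-rule at which they choose different arguments. These arguments are named, since benign cuts contain no $\&$.

A *splitting* of $S=S(\Pi)$ consists of a $\otimes$ or cut inference $\rho$ with conclusion $\Gamma$ and premises $\Gamma_i,A_i$ $(i=1,2)$, and sets $S^i$ of cut linkings on these premises, such that:

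* joining $A_1$ and $A_2$ by a new vertex $c$ gives a bijection $S^1\times S^2\to S$, written $(a,b)\mapsto a\,c\,b$;
* if $\rho$ is a benign cut, both $\Gamma_i$ are nonempty.

A final $\otimes$ or cut of $\Pi$ gives a splitting. Injectivity follows from (F3), and the second condition from unprovability.

In any splitting, both sides of each slice are connected and contain a named vertex. By (F2), each $s\in S$ has a well-defined vertex $c_s$ and sides $s^1,s^2$. Moreover:

* **(P1)** A name occurring on side $i$ of one slice lies on side $i$ of every slice in which it occurs. Otherwise some $a\,c\,b$ would contain it twice.
* **(P2)** If $a,a'\in S^i$ and $\nu(a)\subseteq\nu(a')$, then $a=a'$. To see this, fix the other side and use (F3).

**Lemma 3.** Consider two splittings of $S$: one with vertex $c$ and factors $S^1,S^2$, and one with vertex $d$ and factors $S_1,S_2$. Either $c_s=d_s$ for all $s$, or, after renumbering sides, there is a set $\mathcal M$ and a bijection
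$$S^1\times\mathcal M\times S_2\to S,\qquad (a,m,b)\mapsto a\,c\,m\,d\,b,$$
in which the displayed $c,d$ are always the two splitting vertices.

*Proof.* Write $s_1,s_2$ for the $d$-sides of $s$. Call $s$ *nested* if $c_s\in s_1$ and $d_s\in s^2$. Then $s=a\,c\,m\,d\,b$, where $a=s^1$ and $b=s_2$. If $c_s\ne d_s$ for some $s$, renumber the sides so that this $s$ is nested.

For $a'\in S^1$, consider $u=a'\,c\,(m\,d\,b)\in S$. Its vertex $c_u$ is the displayed one. By (P1), $\nu(b)\subseteq\nu(u_2)$, so $u_2$ is a copy of $b$ by (P2). Since $b$ has a named vertex, (F2) shows that $u_2$ is the displayed copy. Hence $d_u$ is the displayed $d$. Together with the symmetric argument, this proves:

> (∗) In a nested slice, we may replace $a$ by any member of $S^1$, or $b$ by any member of $S_2$, keeping both splitting vertices.

It remains to show that every $t\in S$ is nested. Put $u=t^1\,c\,m\,d\,b$, so that $u_1=t^1\,c\,m$ by (∗). By (P1), the named vertices of $t^1$ lie in $t_1$. Thus $t_1$ meets $t^1$.

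If $t_1\subseteq t^1$, then $\nu(t_1)\subseteq\nu(u_1)$, and so $t_1=u_1$ by (P2). This is impossible because $u_1$ is larger than $t^1$. The connected graph $t_1$ therefore meets $t^1$ and leaves it, so it contains $c_t$. Symmetrically, $t^2$ contains $d_t$.

Every slice is thus nested, and (∗) gives the bijection. ∎

We prove two claims simultaneously, following the pattern of the induction in [1]. The induction is on the largest number of vertices in a slice.

1. Given a splitting $(\rho,S^1,S^2)$ of $S(\Pi)$, the proof $\Pi$ is equivalent to one ending in $\rho$ whose premises have slice sets $S^1,S^2$.
2. If $S(\Pi)=S(\Pi')$, then $\Pi\sim\Pi'$.

*Claim 1.* Consider the last rule of $\Pi$, which cannot be an axiom.

Suppose it is ⅋, $\oplus$ or $\&$, with principal formula in $\Gamma_2$, say. Delete the root of that formula from the members of $S^2$. For $\&$, also sort them by the argument chosen. This gives a splitting of each premise with first factor $S^1$, to which we apply Claim 1 inductively. For $\&$, use Claim 2 inductively to make the two resulting proofs of $\Gamma_1,A_1$ identical. One commutation now brings $\rho$ to the bottom.

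Suppose instead that the last rule is a $\otimes$ or cut. It gives a second splitting, with vertex $d$. If $c_s=d_s$ always, we are done. Otherwise Lemma 3 shows that one premise has slice set $\{a\,c\,m\}$, with factors $S^1,\mathcal M$. This is a splitting, since the context on the $\mathcal M$-side contains an argument of $d$. Apply Claim 1 to that premise and commute the last two rules. The new premises have slice sets $S^1$ and $\{m\,d\,b\}=S^2$.

*Claim 2.* If $\Pi'$ is an axiom, so is $\Pi$. Otherwise Claim 1 or Lemma 2 makes $\Pi$ end with the same inference as $\Pi'$, with the same slice sets on corresponding premises. Apply induction to the premises.

With Lemma 1, this proves Theorem A. ∎

## 4. Repeated cuts against a fixed proof

Fix a cut-free, mix-free proof $N$ of $\vdash A^\perp$ to which no commutation applies. Let $\pi$ be a cut-free, mix-free proof of $\Gamma,A_1,\dots,A_k$, where each $A_i$ is a copy of $A$. Let $\bar\pi$ be the proof of $\Gamma$ obtained by cutting each $A_i$ in turn against $N$.

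A *swap* $(ij)$ chooses a subproof of $\pi$ whose conclusion contains the whole formulas $A_i,A_j$, and exchanges their roles inside it. Let $\approx$ be the equivalence generated by commutations and swaps.

**Lemma 4.** $\bar\pi\sim\bar\pi'$ if and only if $\pi\approx\pi'$.

*Proof.* Let $\mathcal K$ consist of the mix-free proofs of $\Gamma$ in which every cut has $N$ as a premise and every resolution has $k$ cuts. The conclusion of $N$ has no context, so no rule can commute into or out of $N$. Hence $\mathcal K$ is closed under commutation, and its cuts behave as unary rules deleting a copy of $A$.

A *numbering* of $\Pi\in\mathcal K$ labels its cuts so that each resolution sees each of $1,\dots,k$ once. All resolutions of a given subproof have equally many cuts, so numberings exist by induction. Under a numbering, all resolutions of a subproof $\Phi$ see the same set $I(\Phi)$ of labels.

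Delete the cuts and the copies of $N$, and add the $A_i$ with $i\in I(\Phi)$ to the conclusion of each $\Phi$. This gives a cut-free proof, the *opening* of the numbered proof.

*Any two openings of $\Pi$ are related by swaps.* Work upwards from the root. Suppose the numberings agree below $\Phi$ and on the set $I(\Phi)$. Swaps at $\Phi$ realise every permutation of $I(\Phi)$. Choose one that makes the numberings agree on the sets $I$ of the premises, and on the last rule of $\Phi$ if it is a cut. Then continue in the premises.

Given a commutation in $\mathcal K$, number the side without duplication and transport the numbering to the other side. The openings are equal or differ by a commutation. As $\pi$ is an opening of $\bar\pi$, this proves the forward implication.

Conversely, a numbered proof with opening $\pi$ is equivalent to $\bar\pi$. To see this, move the cuts down one label at a time, merging equally labelled cuts at $\&$-rules.

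Now consider a swap $(ij)$ at a subproof $\Phi$ of $\pi$. In $\bar\pi$, move cuts $i,j$ up until they are immediately below $\Phi$. Exchanging the labels of these two cuts gives another numbering of the same proof, and its opening is the swapped proof. So swaps preserve the class of $\bar\pi$. Commutations of $\pi$ clearly do too. ∎

### Two gadgets

**Chains.** Put $B=Q^\perp\otimes Q$. For an ordering $(i_1,\dots,i_k)$ of copies of $B$, the sequent
$$\vdash Q,\ B_{i_1},\ \dots,\ B_{i_k},\ Q^\perp$$
has a proof linking each $Q$ to the next $Q^\perp$. Call it the *chain* with that order.

**Guarded variables.** Represent a Boolean variable $v$ by
$$G_v=(P_v\,\&\,P_v)\oplus(P_v\,\&\,P_v).$$
In a resolution, the *value* of $v$ is the side chosen at $\&$, and its *guard* $h_v$ is the side chosen at $\oplus$. Left is $0$ and right is $1$.

When building a proof upwards, to *query* $v$ is to apply these two rules. If $h_v$ is prescribed as a function of other variables, we may query $v$ once the earlier answers determine $h_v$.

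### Proof of Theorem B

**First example.** Take $A=B\,\&\,B$, and let $N$ consist of an axiom, a ⅋-rule and a $\oplus_1$-rule. Prove $\vdash Q,Q^\perp,A_1,A_2$ by branching on both $\&$-formulas and placing a chain in each of the four branches.

In $\pi$, all four chains have order $(1,2)$. In $\pi'$, the chain in the left-left branch has order $(2,1)$ instead. Exchanging the two cuts identifies the two left-left slices, so $S(\bar\pi)=S(\bar\pi')$.

In a cut-free, mix-free proof of this sequent, a swap can only act on the whole proof. So swaps and commutations both preserve the property that the left-left and right-right linkings have the same order. It holds for $\pi$ and fails for $\pi'$. By Lemma 4, $\bar\pi\not\sim\bar\pi'$.

**Second example.** Take $A=B\mathbin{⅋}B$, and let $N$ be the tensor of two copies of the cut-free proof of $B^\perp$. Let
$$\Gamma=F_a,\ F_b,\ G_u,\ G_v,\ P_a^\perp\otimes P_b^\perp\otimes P_u^\perp\otimes P_v^\perp,$$
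where $F_x=(P_x\,\&\,P_x)\otimes(Q\mathbin{⅋}Q^\perp)$. The values $a,b$ are the sides chosen at the $\&$ of $F_a,F_b$. Prescribe the guards
$$h_u=ab(1-v),\qquad h_v=(1-a)(1-b)(1-u).$$

Build a proof $\pi$ of $\Gamma,A_1,A_2$ upwards.

1. Apply the ⅋-rules of $A_1,A_2$ and the $\otimes$-rule of $F_a$. In its right premise, chain the left halves of $A_1,A_2$ in order $(1,2)$. In its left premise, branch on $a$.
2. If $a=0$, query $u$, and then query $v$ if $u=1$. If $a=1$, query $v$, and then query $u$ if $v=1$. Every guard used here is known to be $0$, and $uv$ is now determined.
3. Apply the $\otimes$-rule of $F_b$. In its right premise, chain the right halves of $A_1,A_2$, in order $(2,1)$ if $uv=1$ and $(1,2)$ otherwise.
4. In its left premise, branch on $b$, query any remaining variable, and finish with tensors and axioms.

The guards are symmetric in $a,b$, so we can build $\pi'$ in the same way with $a,b$ exchanged. Corresponding linkings of $\pi,\pi'$ are equal when $uv=0$. They differ by exchanging $A_1,A_2$ when $uv=1$. Hence $S(\bar\pi)=S(\bar\pi')$.

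Consider any proof with the linkings of $\pi$, possibly with $A_1,A_2$ exchanged throughout. Let $\Phi$ be a subproof at which a swap is possible. Suppose there is a $\&$-rule below $\Phi$, and take the lowest.

* If it belongs to $u$ or $v$, the corresponding $\oplus$-rule lies in every resolution. That guard is then constant, which is false.
* If it belongs to $x\in\{a,b\}$, then $\Phi$ lies in the left premise of the $\otimes$-rule for $F_x$. Then $A_1$ is not linked to the right argument of $F_x$, which is also false.

So every swap acts on all resolutions. The order of the chain at $F_a$ therefore stays constant across resolutions. It is not constant in $\pi'$, so $\bar\pi\not\sim\bar\pi'$ by Lemma 4. ∎

## 5. Proof of Theorem C

### 5.1 Upper bound

Let $\ell$ be the input size. The proof $\Pi$ has at most $2^\ell$ resolutions, each with at most $\ell$ rules. By Lemma 1, every equivalent proof has at most $\ell2^\ell$ rules. Each of its sequents has polynomial size, since it consists of disjoint subformulas of $\Gamma$ and of the cuts of one resolution.

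We can therefore guess commutations one at a time in exponential space. Savitch's theorem [9] gives membership in EXPSPACE.

For hardness, we first encode a game in proofs with three cuts. We then simulate Turing machines in the game, by way of words and bits.

### 5.2 A permutation game

Let $V$ be a finite set of variables. An *address* is a point of $\{0,1\}^V$. A *subcube* is specified by fixing some variables. An instance of the game consists of:

* a list of *constraints* $(v,T,c)$, where $v\in V$, $T$ is a subcube not fixing $v$, and $c\in\{1,2,3\}$;
* a subcube $C_*$ disjoint from every such $T$.

A *state* assigns a permutation $\sigma_\omega$ of $\{1,2,3\}$ to each address $\omega$. Initially all are the identity. Let $t_k$ be the transposition fixing $k$.

A variable $v$ is *$k$-available* in a subcube $C$ if
$$\sigma_\omega(c)=k\quad\text{for every constraint }(v,T,c)\text{ and every }\omega\in C\cap T.$$

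A *move* $(k,C)$ starts from the full cube. It repeatedly fixes, to either value, an unfixed variable that is $k$-available in the current subcube. On stopping at $C$, it replaces $\sigma_\omega$ by $t_k\sigma_\omega$ for all $\omega\in C$.

An instance is *positive* if $(1,C_*)$ can be played after some sequence of moves whose final subcubes avoid $C_*$. It is *negative* if the state $\sigma^*$, equal to $t_1$ on $C_*$ and the identity elsewhere, is unreachable.

**Lemma 5.** From an instance one can compute in polynomial time two proofs with the same slices, each with three cuts on $B\,\&\,B$. They are equivalent if the instance is positive, and inequivalent if it is negative.

*Proof.* Take $A$ and $N$ as in the first example. Number the constraints $1,\dots,m$.

Let $G_0=E\oplus E$, where $E$ is an iterated $\&$ of $m+1$ copies of a fresh atom $P_0$. This represents a variable $\kappa\in\{0,\dots,m\}$ with guard $h_0$. Put
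$$\Gamma=G_0,\ (G_v)_{v\in V},\ Z,\ Q^\perp,\qquad Z=P_0^\perp\otimes\Big(\bigotimes_{v\in V}P_v^\perp\Big)\otimes Q.$$
We consider cut-free proofs of $\Gamma,A_1,A_2,A_3$. Let $x_i$ be the side chosen in $A_i$.

*Tables.* A *cell* is a triple $(x,\kappa,\omega)$, with $x\in\{0,1\}^3$. A *table* assigns to each cell the values of all guards and a chain order. It thereby specifies one linking per cell. If a proof has this set of linkings, its resolutions correspond bijectively to the cells.

Write $e_i$ for a unit vector. A table *represents* $\sigma$ if:

* $h_0=x_1+x_2+x_3\bmod 2$;
* $h_v=1$ exactly when $\kappa$ numbers a constraint $(v,T,c)$ with $\omega\in T$ and $x=e_{\sigma_\omega(c)}$;
* the order at $(000,\kappa,\omega)$ is $(\sigma_\omega(1),\sigma_\omega(2),\sigma_\omega(3))$.

A table represents at most one state, and commutations preserve tables.

Let $\{i,j,k\}=\{1,2,3\}$. A swap $(ij)$ *transposes* the table on the cells whose resolutions pass through the chosen subproof. That is, it exchanges the coordinates $x_i,x_j$, and exchanges $i,j$ in the chain orders. For a table representing $\sigma$, the definitions give two facts.

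* Transposing on $\{\omega\in C\}$ or on $\{x_k=0,\ \omega\in C\}$ multiplies the represented state by $t_k$ on $C$.
* Transposing on $\{x_k=1,\ \omega\in C\}$ leaves the represented state unchanged.

Let $\Theta$ represent the initial state and have order $(1,2,3)$ everywhere. Obtain $\Theta'$ by transposing $(23)$ on $\{x_1=0,\ \omega\in C_*\}$. Then $\Theta'$ represents $\sigma^*$. It has the same guards as $\Theta$, because $C_*$ avoids every $T$.

*Both tables have small proofs.* Branch on $x_1,x_2,x_3$ and query $\kappa$. At most one guard $h_v$ is now not identically zero, and that guard is the indicator of a subcube $T$ not fixing $v$.

Query the variables fixed by $T$, stopping at the first mismatch. All guards are then determined. Decide membership in $C_*$ in the same way, which determines the order. There are $O((m+1)(|V|+1)^2)$ branches so far.

Finish each branch by applying the tensor rules of $Z$. Their premises are axioms, sequents $\vdash P_v^\perp,G_v$ with known guard, and one chain.

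This constructs proofs $\pi,\pi'$ with tables $\Theta,\Theta'$. Transposition only renames cuts within slices, so $S(\bar\pi)=S(\bar\pi')$.

*Negative instances.* Consider a swap $(ij)$ in a proof whose table represents $\sigma$. Follow the path from the conclusion to the swapped subproof. The resolutions through any point of the path are those whose cells agree with the $\&$-choices made so far.

The path fixes neither $x_i$ nor $x_j$, so $h_0$ is never constant on these cells. It therefore contains no rule for $G_0$, and leaves $\kappa$ unrestricted. If it fixes $x_k=1$, the swap does not change the state.

Otherwise, suppose it branches on $v\in V$ when the current address subcube is $C$. The $\oplus$-rule for $G_v$ lies below, so $h_v$ is constant on $\{x_k=0,\ \omega\in C\}$. Taking $\kappa=0$ shows that this constant is $0$. That says exactly that $v$ is $k$-available in $C$. So the swap performs a legal move.

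Thus $\pi\approx\pi'$ implies that $\sigma^*$ is reachable.

*Positive instances.* Let $(k,C)$ be a legal move. By Lemma 2, we can rearrange the proof to branch first on $x_k$. In the branch $x_k=0$, we can then make it query the variables of the move in turn, since each guard vanishes when needed. A swap now transposes the table on exactly $\{x_k=0,\ \omega\in C\}$.

Play the moves witnessing positivity, then $(1,C_*)$, and then the earlier moves in reverse order. This is Bennett's uncomputation idea [10]. It is legal because multiplication by $t_k$ preserves $k$-availability, and $C_*$ avoids every $T$.

The corresponding table operations are involutions. The middle one commutes with the others, as it acts on disjoint cells. Their composite therefore sends $\Theta$ to $\Theta'$, and $\pi\approx\pi'$ by [1, Theorem 1].

Lemma 4 completes both cases. ∎

### 5.3 From machines to words

Let $n\ge3$. A *position* is a vector $w=(w_0,\dots,w_{n-1})\in\{0,1\}^n$. Partition the positions into subcubes
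$$W_j=\{w_0=\dots=w_{j-2}=0,\ w_{j-1}=1\}\quad(1\le j\le n-2),$$
$$W_{n-1}=\{w_0=\dots=w_{n-3}=0\}.$$
Let $M_1$ flip $w_0$, and let $M_2$ flip $w_j$ on $W_j$. Alternating these involutions traverses all positions in one cycle, the reflected Gray code [11]. Call $M_p(w)$ the *$p$-neighbour* of $w$.

Fix a language in EXPSPACE and an input. In polynomial time we can produce a polynomially bounded $n$ and a deterministic one-tape machine with these properties:

* It starts on a blank tape, moves its head at every step, and uses fewer than $2^n$ cells.
* It reaches a halting state $q_f$ exactly when the input belongs to the language.
* In that case it halts on its starting cell, scanning the blank $\square$.

Wrap the tape around the cycle, starting at position $0$. Record the parity of the head position in the state. Each transition then has the form $\tau=(q,a;q',a',p)$: in state $q$ reading $a$, write $a'$, enter $q'$, and move to the $p$-neighbour.

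We simulate the machine by changing one letter at a time, in the style of Wrochna [12]. A word assigns a letter to each position. The letters are tape symbols $a$, *active* letters $(q,a)$, and *transitional* letters $\mathrm{out}_\tau$ and $\mathrm{in}_{\tau,b}$. For each $\tau$ as above and each tape symbol $b$, allow the changes
$$(q,a)\leftrightarrow\mathrm{out}_\tau\leftrightarrow a',\qquad b\leftrightarrow\mathrm{in}_{\tau,b}\leftrightarrow(q',b).$$

The *partner* of a transitional letter for $\tau$ is its $p$-neighbour. A word is *valid* if:

* no two active letters are adjacent;
* the partner of each $\mathrm{in}_{\tau,b}$ is $(q,a)$ or $\mathrm{out}_\tau$;
* the partner of each $\mathrm{out}_\tau$ is $\mathrm{in}_{\tau,b}$ or $(q',b)$, for some $b$.

Validity thus amounts to excluding certain unordered *$p$-forbidden* pairs of letters at $p$-neighbours. A word is *reachable* if it is obtained from the initial configuration by changes through valid words.

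**Lemma 6.** If the machine accepts, some reachable word has $(q_f,\square)$ at position $0$. Otherwise no reachable word contains this letter.

*Proof.* A machine step is simulated on the two cells involved by
$$[(q,a),\,b]\to[(q,a),\,\mathrm{in}_{\tau,b}]\to[\mathrm{out}_\tau,\,\mathrm{in}_{\tau,b}]\to[\mathrm{out}_\tau,\,(q',b)]\to[a',\,(q',b)].$$

Conversely, we claim that every reachable word has one of two forms.

* **(I)** It has exactly one active letter, which is the partner of every transitional letter. Decode it to a configuration by $\mathrm{in}_{\tau,b}\mapsto b$ and $\mathrm{out}_\tau\mapsto a'$.
* **(II)** It has one pair of partners $\mathrm{out}_\tau,\mathrm{in}_{\tau,b}$, and tape symbols elsewhere. Decode this pair as $(q,a),b$.

In (I), a change between a tape symbol and a transitional letter preserves the form and the decoding. A transitional letter cannot become active, since its partner is active. The active letter can become transitional only if its new partner is the complementary transitional letter. Its other neighbour must then be a tape symbol, so the result has form (II).

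In (II), the only valid changes make one member of the pair active, giving form (I). This proves the claim.

A change between the two forms either preserves the decoding or alters it by one machine step, forwards or backwards. For a deterministic machine, eventually halting in $q_f$ is invariant under steps in both directions (compare [13]). The lemma follows. ∎

### 5.4 From words to bits

A *bit system* has a finite set of bit names, each of *mode* $1$ or $2$. Every position carries a copy of each bit.

A *rule* of mode $p$ has a target bit of mode $p$. It permits toggling that bit at any position $w$ where a given conjunction of tests holds. Each test prescribes the value of a bit of mode $3-p$, either at $w$ or at $M_p(w)$.

For each letter $a$ of Section 5.3, introduce bits $a^1,\dots,a^5$. Add one further bit $\star$. The rules are below. Tests refer to $w$ unless stated otherwise.

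| Target | Mode | Tests |
|---|---|---|
| $a^1$ | 1 | $a^2=0$ |
| $a^2$ | 2 | $a^1=1$, $a^3=0$ |
| $a^3$ | 1 | $a^2=1$, $a^4=0$, and $b^2=0$ at $M_1(w)$ for all 1-forbidden $\{a,b\}$ |
| $a^4$ | 2 | $a^3=1$, $a^5=0$, $g^5=1$, and $b^1=0$ at $M_2(w)$ for all 2-forbidden $\{a,b\}$ |
| $a^5$ | 1 | $a^4=1$ |
| $\star$ | 1 | $(q_f,\square)^4=1$ |

There is one rule for $a^4$ for each allowed change $a\leftrightarrow g$. Call the last rule $r_\star$. The neighbour tests use the familiar mutual-exclusion device of raising a flag before reading the other party's flag.

Initially, the five bits of each position's initial letter are $1$, and all other bits are $0$. In particular, the initial values agree at all positions $w\neq0$.

**Lemma 7.** If the machine accepts, $r_\star$ can be enabled at position $0$ without toggling $\star$. Otherwise $r_\star$ is never enabled.

*Proof.* At each position, the bits $a^1,\dots,a^5$ always consist of some ones followed by zeros. Call the number of ones the *level* of $a$.

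Two $p$-forbidden letters at $p$-neighbours never both have level at least $2+p$, because the neighbour test stops the second from reaching that level. Say that a position *holds* its letters of level at least $4$. Every choice of held letters is thus a valid word.

We claim that every position always holds a letter, and that all these words are reachable. When $a^4$ is toggled, a different letter $g$ with $a\leftrightarrow g$ is held at that position. So removing $a$ leaves a held letter. Adding $a$ creates only words obtained from old ones by the change $g\to a$. This proves the claim, and Lemma 6 gives the second assertion.

To simulate a change $g\to a$ between valid words, raise $a$ from level $0$ to $5$, and then lower $g$ from $5$ to $0$. Validity ensures that all neighbour tests succeed. Lemma 6 now gives the first assertion. ∎

### 5.5 From bits to the game

Let $s_p(w)$ be the value at $w$ of the coordinate flipped by $M_p$. Then $s_p(M_p(w))=1-s_p(w)$.

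Split each $W_j$ with $j\le n-2$ according to $w_j$, and split $W_{n-1}$ into its four points. This gives a partition $\mathcal U$ into $O(n)$ subcubes. On each of them, $s_1$, $s_2$ and the initial bit values are constant.

The game variables are $w_0,\dots,w_{n-1}$, together with $z_{\lambda,s}$ and $y_{r,s}$ for each bit name $\lambda$, rule $r$ and $s\in\{0,1\}$. Write addresses as $(w,z,y)$. For $\lambda$ of mode $p$, define the *frame* and *data* addresses
$$f(w)=(w,0,0),\qquad d(w,\lambda)=(w,e_{\lambda,s_p(w)},0).$$

A state *encodes* a bit configuration if, for all $w$ and $\lambda$,
$$\sigma_{d(w,\lambda)}=\sigma_{f(w)}\,t_p^{\beta}.\tag{1}$$
Here $\beta=0$ if $\lambda$ has its initial value at $w$, and $\beta=1$ otherwise.

Impose the following constraints.

* **(C1)** Impose $(w_0,\{z=0,y=0\},2)$. For $j\ge1$, impose $(w_j,\{w\in W_j,z=0,y=0\},1)$.
* **(C2)** For $z_{\lambda,s}$, let $T$ fix all other $z$-variables to $0$, and fix $y_{r,s}=1$ for every rule $r$ with target $\lambda$. Impose both $(z_{\lambda,s},T,1)$ and $(z_{\lambda,s},T,2)$. Thus $z_{\lambda,s}$ is available exactly in subcubes disjoint from $T$.
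* **(C3)** For $r$ of mode $p$, impose $(y_{r,s},T,p)$, where $T$ fixes $z=0$ and all other $y$-variables to $0$.
* **(C4)** For $r$ of mode $p$, consider each test $\mu=b$ of $r$. Take each $U\in\mathcal U$ with $s_p(U)=s$ if the test is local, or with $s_p(U)=1-s$ if it concerns the neighbour. Impose $(y_{r,s},T,c)$, where
$$T=\{w\in U,\ z=e_{\mu,s_{3-p}(U)},\ \text{all other $y$-variables }0\}.$$
Take $c=p$ if $b$ is the initial value of $\mu$ on $U$, and $c=3$ otherwise.

Since $t_{3-p}$ exchanges $p$ and $3$, equation (1) gives the meaning of (C4). For $u\in U$ with $\sigma_{f(u)}(p)=k$,
$$\sigma_{d(u,\mu)}(c)=k\iff\mu=b\text{ at }u.\tag{2}$$

For a rule $r$ of mode $p$ with target $\lambda$, and $s=s_p(w)$, put
$$C(w,r)=\{w,M_p(w)\}\times\{e_{\lambda,s}\}\times\{y:y_{r,s}=0\}.$$
Set $C_*=C(0,r_\star)$. It avoids every constraint subcube. For (C1) and (C3), use $z\ne0$. For (C2), use $z_{\star,0}=1$ or $y_{r_\star,0}=0$. For (C4), use that no rule tests $\star$.

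No constraint subcube fixes its own variable. We have therefore constructed a game instance in polynomial time.

**Lemma 8.** If the machine accepts, the instance is positive.

*Proof.* We simulate an application of $r$ at $w$ by the move $(p,C(w,r))$, with $p,\lambda,s$ as above. This subcube contains $d(w,\lambda)$ and no other data address, so the move toggles exactly the required bit. Such moves also maintain two properties:

* The state is the identity wherever $z=0$.
* The state agrees at $(u,e_{\mu,s'},0)$ and $(u,e_{\mu,s'},e_{r',s''})$ whenever $\mu$ and $r'$ have different modes. Indeed, each $C(w,r)$ contains both addresses or neither.

We check that the move is legal. First fix the position coordinates in increasing order, skipping the one flipped by $M_p$ at $w$.

For $p=1$, all these coordinates are available by (C1). For $p=2$, the coordinate $w_0$ is available. If $w\in W_j$, then for each $i\ge1$ with $i\ne j$, the earlier choices already exclude $W_i$. They give $w_{i-1}=0$ if $i<j$, and $w_{j-1}=1$ if $i>j$. So $w_i$ is available.

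Next fix $y_{r,s}=0$. This is allowed by the two properties and (2), since $r$ is enabled at $w$. By (C2), we may then fix $z_{\lambda,s}=1$, and after that all other $z$-variables to $0$. We arrive at $C(w,r)$.

Moves for rules other than $r_\star$ avoid $C_*$. Lemma 7 now shows that the instance is positive. ∎

**Lemma 9.** If the machine does not accept, the instance is negative.

*Proof.* We show that every reachable state encodes a reachable bit configuration. Suppose $\sigma$ does, and consider an arbitrary move $(k,C)$.

Call $(w,\lambda)$ *separated* if $C$ contains exactly one of $f(w)$ and $d(w,\lambda)$. For other pairs, (1) is unaffected.

Let $(w,\lambda)$ be separated, with $\lambda$ of mode $p$. Put $s=s_p(w)$ and $w'=M_p(w)$. The two addresses differ only in $z_{\lambda,s}$. The move therefore fixed this variable while the current subcube contained both. By (C2), it had earlier fixed $y_{r,s}$ for some rule $r$ with target $\lambda$.

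Let $C'$ be the subcube just before $y_{r,s}$ was fixed. It contains $f(w)$, so (C3) gives
$$\sigma_{f(w)}(p)=k.\tag{3}$$
All earlier subcubes also contain $f(w)$, and $\sigma_{f(w)}(3-p)\ne k$. Hence $C'$ fixes none of the following:

* the coordinate distinguishing $w$ from $w'$, by (C1);
* any $y$-variable for a rule of mode $3-p$, by (C3);
* any $z$-variable for a bit of mode $3-p$, by the preceding item and (C2).

So $C'$ contains $f(w')$ and all data addresses of mode $3-p$ at $w$ and $w'$. By (C3), $\sigma_{f(w')}(p)=k$. By (C4) and (2), the rule $r$ is enabled at $w$.

Whichever of the two separated addresses lies in $C$, the move changes $\sigma_{f(w)}^{-1}\sigma_{d(w,\lambda)}$ to
$$\sigma_{f(w)}^{-1}\,t_k\,\sigma_{d(w,\lambda)}=t_p\,\sigma_{f(w)}^{-1}\sigma_{d(w,\lambda)},$$
where we used (3). The new state therefore encodes the configuration in which exactly the separated bits are toggled.

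These toggles can be performed one at a time. Indeed, (3) holds for every separated pair, so every separated bit at $w$ or $w'$ has mode $p$. None of them is tested by $r$. The new configuration is therefore reachable.

The state $\sigma^*$ encodes a configuration with $\star$ toggled at position $0$. By Lemma 7, it is unreachable. ∎

Lemmas 5, 8 and 9 give a polynomial-time reduction from every language in EXPSPACE to $\sim$, producing pairs of the form stated in Theorem C. With Section 5.1, this proves Theorem C. ∎

## 6. Remaining questions

We have not determined whether Theorem A(a) holds with mix. We also leave open whether it extends to repeated cuts on formulas with additives when neither the formula nor its dual is provable.
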